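\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\supp}{supp}

\title{Colouring Orientations of Topologically Chromatic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dichromatic number} $\vec\chi(G)$ of a graph $G$ is the least $k$ such that, however the edges of $G$ are oriented, its vertices can be split into $k$ sets containing no directed cycle. Erd\H{o}s and Neumann-Lara conjectured that large chromatic number forces large dichromatic number. We prove this for all graphs whose chromatic number is large for topological reasons. Let $\tau(G)\leq\chi(G)$ be the lower bound given by the $\mathbb Z_2$-index of the box complex, which dominates the bounds of Lov\'asz and Dol'nikov. We show that $\tau(G)\geq 320k^2\log_2k$ implies $\vec\chi(G)\geq k$, with no other assumption on $G$. This is the topological counterpart of the fractional theorem of Mohar and Wu; earlier results of this kind concerned Kneser graphs and Borsuk graphs. We also show that $\vec\chi(G)>\tau(G)/(4\log_2\chi(G)+7)$, which is sharp up to a constant factor. Finally, for every oriented graph $H$, every graph with large enough $\tau$ has an oriented subgraph that maps homomorphically to $H$ and has the same dichromatic number as $H$.
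\end{abstract}

\begin{center}
\small{\textbf{2020 Mathematics Subject Classification:} 05C15, 05C20, 05E45, 55M20}

\small{\textbf{Keywords:} dichromatic number, Erd\H{o}s--Neumann-Lara conjecture, box complex, Borsuk--Ulam theorem, Schrijver graphs}
\end{center}

\section{Introduction}

All graphs in this paper are finite, simple and have at least one vertex, and $[k]$ stands for $\{1,\dots,k\}$. An \emph{oriented graph} $D$ is obtained from a graph by giving a direction to each edge. A set of vertices of $D$ is \emph{acyclic} if it contains no directed cycle. The \emph{dichromatic number} $\vec\chi(D)$, due to Neumann-Lara~\cite{NL82}, is the least number of acyclic sets that partition the vertex set. For an undirected graph $G$, we write $\vec\chi(G)$ for the largest dichromatic number of an orientation of $G$. Independent sets are acyclic in every orientation, so $\vec\chi(G)\leq\chi(G)$. In 1979, Erd\H{o}s and Neumann-Lara asked for a converse.

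\begin{conjecture}\label{conj:ENL}\emph{\cite{Erd79}}
For each $k$, all graphs of sufficiently large chromatic number have dichromatic number at least $k$.
\end{conjecture}

There are two main general methods for bounding the chromatic number from below, and it is natural to ask whether the conjecture holds whenever one of them applies. The first method is to bound the weight of independent sets, which leads to the fractional chromatic number $\chi_f$. Here the question was answered by Mohar and Wu~\cite{MW16}, who proved that $\vec\chi(G)=\Omega(\chi_f(G)/\log\chi_f(G))$.

The second method is the topological one of Lov\'asz~\cite{Lov78}. It produces graphs of arbitrarily large chromatic number with $\chi_f$ close to $2$, and Mohar and Wu singled out such graphs, in particular Kneser graphs, as the next test for the conjecture. They verified it for Kneser graphs. Harutyunyan and Puig i Surroca~\cite{HP} then determined the order of the dichromatic number of Kneser graphs, and proved that the classical lower bound for Borsuk graphs holds for the dichromatic number too. These proofs depend on the specific structure of the two families. We are not aware of an earlier result that deduces even $\vec\chi(G)\geq3$ from a topological hypothesis alone.

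We answer the question for the topological method in general. Let $\tau(G)$ be the $\mathbb Z_2$-index of the box complex of $G$ plus two; a self-contained definition is given in Section~\ref{sec:top}. This is the largest of the lower bounds for $\chi(G)$ in the hierarchy of Matou\v sek and Ziegler~\cite{MZ04}. Our main result (Theorem~\ref{thm:main}) is that, for every graph $G$ and every $k\geq2$,
\[
\tau(G)\geq 320\,k^2\log_2k\quad\Longrightarrow\quad\vec\chi(G)\geq k .
\]
In particular, every graph with a highly connected neighbourhood complex has an orientation of large dichromatic number. When $\chi(G)$ is not much larger than $\tau(G)$ we obtain the better bound $\vec\chi(G)>\tau(G)/(4\log_2\chi(G)+7)$ (Theorem~\ref{thm:tight}), which complete graphs show to be sharp up to a factor $4+o(1)$.

We borrow from \cite{HP} the strategy of using an antipodality theorem to find a monochromatic complete bipartite subgraph, which the orientation has been chosen to make cyclic. In \cite{HP} the edges are oriented independently at random, and this requires complete bipartite subgraphs whose size is at least logarithmic in the number of vertices. A general graph with $\tau(G)=t$ is only guaranteed to contain $K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$~\cite{CLSW04}, while its order, its degrees and its chromatic number are not bounded in terms of $t$. The new ingredient is a partition of the vertices into a bounded number of parts, chosen by a topological argument before any colouring is given (Lemma~\ref{lem:sweep}). It splits evenly a large family of complete bipartite subgraphs, and we orient the edges according to a tournament on the parts.

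Section~\ref{sec:top} defines $\tau$ and collects the topological tools. Section~\ref{sec:main} contains the two lower bounds for the dichromatic number. In Section~\ref{sec:hom} we show that the tournament can be replaced by any oriented graph, and we discuss what remains open.

\section{The topological bound}\label{sec:top}

Let $G=(V,E)$ be a graph. A pair $(A,B)$ of subsets of $V$ is \emph{complete} if every vertex of $A$ is adjacent to every vertex of $B$; in particular $A$ and $B$ are then disjoint. Let $X(G)$ be the set of all pairs $x=(\alpha,\beta)$ of probability distributions on $V$ such that $(\supp\alpha,\supp\beta)$ is complete. This is a compact subset of $\mathbb R^V\times\mathbb R^V$. We put $\bar x=(\beta,\alpha)$, and $\alpha(A)=\sum_{v\in A}\alpha(v)$ for $A\subseteq V$.

A set $Y\subseteq X(G)$ is \emph{symmetric} if it is closed and $\bar x\in Y$ for all $x\in Y$. A continuous map $f:Y\to\mathbb R^q$ is \emph{odd} if $f(\bar x)=-f(x)$ for all $x\in Y$, and \emph{even} if $f(\bar x)=f(x)$ for all $x\in Y$. The \emph{genus} $\gamma(Y)$ is the least $q\geq0$ for which there is an odd map $Y\to\mathbb R^q$ without zeros. It is finite, because $\alpha-\beta$ never vanishes, and it is $0$ only when $Y$ is empty. We define
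\[
\tau(G)=\gamma(X(G))+1 .
\]

The space $X(G)$ is the geometric realisation of the complex $\operatorname{Hom}(K_2,G)$, and $\gamma(X(G))-1$ is its $\mathbb Z_2$-index, which equals that of the box complex $B(G)$. The following known facts indicate the scope of our results. They are needed only for the examples.

\begin{theorem}\label{thm:known}\emph{\cite{Lov78,Mat03,MZ04,ST06}}
Every graph $G$ satisfies $\tau(G)\leq\chi(G)$. Moreover:
\begin{enumerate}[(i)]
\item If the neighbourhood complex of $G$ is $(t-3)$-connected, or if $G$ is topologically $t$-chromatic in the sense of \cite{ST06}, then $\tau(G)\geq t$.
\item If $G$ is the disjointness graph of a family $\mathcal F$ of non-empty sets, then $\tau(G)$ is at least the $2$-colourability defect of $\mathcal F$ (Dol'nikov's bound).
\item We have $\tau(G)=\chi(G)$ for complete graphs, Kneser graphs, Schrijver graphs, and the graphs obtained from $K_2$ by iterating the generalised Mycielski construction.
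\end{enumerate}
\end{theorem}

Every odd map on a symmetric set extends to an odd map on $X(G)$. Indeed, by Tietze's theorem it has a continuous extension $g$, and we can replace $g(x)$ with $\frac12(g(x)-g(\bar x))$. This gives two standard properties of the genus.

\begin{lemma}\label{lem:genus}
Let $Y\subseteq X(G)$ be symmetric.
\begin{enumerate}[(i)]
\item If $Y$ is the union of symmetric sets $Y_1,\dots,Y_r$, then $\gamma(Y)\leq\sum_i\gamma(Y_i)$. If these sets are pairwise disjoint, then $\gamma(Y)\leq\max_i\gamma(Y_i)$.
\item If $f:Y\to\mathbb R^q$ is odd, then $\gamma(f^{-1}(0))\geq\gamma(Y)-q$. In particular, $f$ has a zero if $\gamma(Y)>q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take odd maps $f_i:Y\to\mathbb R^{\gamma(Y_i)}$ such that $f_i$ has no zero on $Y_i$. Then $(f_1,\dots,f_r)$ has no zero on $Y$. In the disjoint case, regard all $f_i$ as maps to $\mathbb R^{\max_i\gamma(Y_i)}$ and use $f_i$ on $Y_i$.

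(ii) Take an odd map $g:Y\to\mathbb R^{\gamma(f^{-1}(0))}$ with no zero on $f^{-1}(0)$. Then $(f,g)$ has no zero on $Y$.
\end{proof}

Thus an odd equation lowers the genus by at most one. Even equations can also be imposed, at a multiplicative cost, provided that we are free to choose their right-hand sides. This is a known covering argument of Lusternik--Schnirelmann type (compare \cite{Gro10,Kar12}), and we include its proof.

\begin{lemma}\label{lem:fibre}
Let $Y\subseteq X(G)$ be symmetric and non-empty, and let $\varphi:Y\to\mathbb R^d$ be even. Then some fibre $Z=\varphi^{-1}(y)$ satisfies $(d+1)\gamma(Z)\geq\gamma(Y)$.
\end{lemma}
\begin{proof}
We may assume that $d\geq1$. Preimages of closed sets under $\varphi$ are symmetric. Let $g$ be the largest genus of a fibre. For each $y\in\varphi(Y)$, choose an odd map $f_y:Y\to\mathbb R^g$ with no zero on $\varphi^{-1}(y)$. The set $\varphi(f_y^{-1}(0))$ is compact and misses $y$, so its complement $U_y$ is an open neighbourhood of $y$, and $f_y$ has no zero on $\varphi^{-1}(U_y)$. By compactness, there is $\delta>0$ such that every subset of $\varphi(Y)$ of diameter at most $\delta$ lies in some $U_y$. After rescaling $\varphi$, we may therefore assume that $\gamma(\varphi^{-1}(Q))\leq g$ for every closed cube $Q$ of side at most $1$.

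For $0\leq i\leq d$, let $I_i$ be the set of real numbers at distance at least $\frac1{2(d+1)}$ from $\frac i{d+1}+\mathbb Z$. The set $I_i^d$ is a union of pairwise disjoint closed cubes of side less than $1$, and only finitely many of them meet $\varphi(Y)$. By Lemma~\ref{lem:genus}(i), $\gamma(\varphi^{-1}(I_i^d))\leq g$. A real number lies outside $I_i$ for at most one value of $i$, so the $d+1$ sets $I_0^d,\dots,I_d^d$ cover $\mathbb R^d$. Using Lemma~\ref{lem:genus}(i) again, we get $\gamma(Y)\leq(d+1)g$.
\end{proof}

Partitions $P=(V_1,\dots,V_N)$ of $V$ will be indexed, and may have empty parts. Given such a partition and a positive integer $M$, let
\[
X(P,M)=\left\{(\alpha,\beta)\in X(G)\ \middle|\ \alpha(V_j)\leq\tfrac1M\text{ and }\beta(V_j)\leq\tfrac1M\text{ for all }j\in[N]\right\}.
\]
This is a symmetric set. The next lemma is a weighted relative of the $K_{\ell,m}$-theorem of Csorba, Lange, Schurr and Wassmer~\cite{CLSW04} and of the zig-zag theorem of Simonyi and Tardos~\cite{ST06}.

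\begin{lemma}\label{lem:flat}
If all parts of $P$ are independent sets, then $\gamma(X(P,M))\geq\tau(G)-2M+1$.
\end{lemma}
\begin{proof}
For $M=1$ this is the definition of $\tau$, so let $M\geq2$. Write $z_+=\max\{z,0\}$ and $u_j=(1,j,j^2,\dots,j^{2M-3})\in\mathbb R^{2M-2}$. Consider the odd map
\[
f(\alpha,\beta)=\sum_{j=1}^N\left[\left(\alpha(V_j)-\tfrac1M\right)_+-\left(\beta(V_j)-\tfrac1M\right)_+\right]u_j .
\]
At most $M-1$ parts have $\alpha(V_j)>\frac1M$, and the same holds for $\beta$. So at most $2M-2$ of the coefficients in square brackets are non-zero. Any $2M-2$ of the vectors $u_j$ are linearly independent, and hence $f(\alpha,\beta)=0$ only if all coefficients vanish.

An independent set cannot meet both $\supp\alpha$ and $\supp\beta$. Thus for each $j$ one of $\alpha(V_j),\beta(V_j)$ is zero, and the $j$th coefficient vanishes exactly when both are at most $\frac1M$. It follows that $f^{-1}(0)=X(P,M)$. By Lemma~\ref{lem:genus}(ii), this set has genus at least $(\tau(G)-1)-(2M-2)$.
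\end{proof}

\section{The dichromatic number of topologically chromatic graphs}\label{sec:main}

All our orientations have the following form. Let $P=(V_1,\dots,V_N)$ be a partition of $V$, and let $H$ be an oriented graph on $[N]$. We denote by $G[P,H]$ the oriented graph on $V$ that has an arc from $u\in V_i$ to $v\in V_j$ whenever $uv\in E$ and $(i,j)$ is an arc of $H$. This is an orientation of a spanning subgraph of $G$. Orienting the remaining edges destroys no directed cycle, so
\[
\vec\chi(G)\geq\vec\chi(G[P,H]).
\]

In this section $H$ will be a tournament, which is provided by essentially the same calculation as in \cite[Lemma~2.4]{HP}. We put $\ell(N)=\lfloor2\log_2N\rfloor+3$.

\begin{lemma}\label{lem:tournament}
For every $N$ there is a tournament $T_N$ on $[N]$ such that, for any two disjoint sets $S,S'\subseteq[N]$ of size $\ell(N)$, the arcs between $S$ and $S'$ contain a directed cycle.
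\end{lemma}
\begin{proof}
Write $\ell=\ell(N)$ and choose a tournament uniformly at random. There are at most $(N^\ell/\ell!)^2$ pairs $(S,S')$. An acyclic orientation of $K_{\ell,\ell}$ is determined by a linear order of its vertices, so at most $(2\ell)!\leq4^\ell(\ell!)^2$ of the $2^{\ell^2}$ orientations are acyclic. The expected number of pairs violating the statement is therefore at most $(4N^22^{-\ell})^\ell$. This is less than $1$, since $\ell>2\log_2N+2$.
\end{proof}

The following lemma reduces our task to finding a suitable partition.

\begin{lemma}\label{lem:criterion}
Let $P$ be a partition of $V$ into $N$ parts, let $\ell=\ell(N)$, and let $m$ be a positive integer. Then $\vec\chi(G[P,T_N])>m$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\gamma(X(P,2\ell m))\geq m$;
\item $\gamma(X(P,\ell m))\geq m$ and all parts of $P$ are independent.
\end{enumerate}
\end{lemma}
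\begin{proof}
Let $q=2\ell$ in case (a) and $q=\ell$ in case (b). Let $C_1,\dots,C_m$ be any partition of $V$. By Lemma~\ref{lem:genus}(ii), the odd map
\[
X(P,qm)\to\mathbb R^{m-1},\qquad(\alpha,\beta)\mapsto\big(\alpha(C_i)-\beta(C_i)\big)_{i\in[m-1]}
\]
has a zero $(\alpha,\beta)$. Both distributions have total mass $1$, so $\alpha(C_m)=\beta(C_m)$ as well. Hence there is an $i\in[m]$ with $\alpha(C_i)=\beta(C_i)\geq\frac1m$.

Let $A=C_i\cap\supp\alpha$ and $B=C_i\cap\supp\beta$. The pair $(A,B)$ is complete. Every part of $P$ has mass at most $\frac1{qm}$ under both distributions, so each of $A$ and $B$ meets at least $q$ parts. We can now choose disjoint sets $S,S'\subseteq[N]$ of size $\ell$ such that $A$ meets $V_j$ for all $j\in S$ and $B$ meets $V_j$ for all $j\in S'$. In case (a) this is because $q=2\ell$, and in case (b) because no part meets both $A$ and $B$.

Pick a vertex of $A\cap V_j$ for each $j\in S$, and a vertex of $B\cap V_j$ for each $j\in S'$. On these vertices, $G[P,T_N]$ contains a copy of the arcs of $T_N$ between $S$ and $S'$. By Lemma~\ref{lem:tournament}, the set $C_i$ is not acyclic.
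\end{proof}

\subsection{Graphs with a nearly tight topological bound}

If $\chi(G)$ is not too large, we can take $P$ to be a proper colouring.

\begin{theorem}\label{thm:tight}
Every graph $G$ satisfies
\[
\vec\chi(G)>\frac{\tau(G)}{4\log_2\chi(G)+7}.
\]
\end{theorem}
\begin{proof}
Let $P$ be a partition of $V$ into $N=\chi(G)$ independent sets. Put $\ell=\ell(N)$ and $m=\lfloor\tau(G)/(2\ell+1)\rfloor$. If $m\geq1$, then Lemma~\ref{lem:flat} gives
\[
\gamma(X(P,\ell m))\geq\tau(G)-2\ell m+1\geq m,
\]
and so $\vec\chi(G)\geq m+1$ by Lemma~\ref{lem:criterion}(b). The inequality $\vec\chi(G)\geq m+1$ is trivial when $m=0$. Hence $\vec\chi(G)>\tau(G)/(2\ell+1)$, and $2\ell+1\leq4\log_2N+7$.
\end{proof}

For the complete graph we have $\tau(K_t)=t$ and $\vec\chi(K_t)\leq(1+o(1))\,t/\log_2t$ (see \cite[Theorem~2.2]{HP} and the references there). So Theorem~\ref{thm:tight} is sharp up to a factor $4+o(1)$. Together with Theorem~\ref{thm:known}(iii), it gives the following.

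\begin{corollary}\label{cor:tight}
If $G$ is a $t$-chromatic Schrijver graph or a $t$-chromatic iterated generalised Mycielskian of $K_2$, then $\vec\chi(G)>t/(4\log_2t+7)$.
\end{corollary}

\subsection{Arbitrary graphs}

Theorem~\ref{thm:tight} says nothing once $\chi(G)$ is exponential in $\tau(G)$. To remove the dependence on $\chi(G)$, we give up the independence of the parts. We order the vertices arbitrarily and cut them into $N$ intervals. Each point $(\alpha,\beta)$ suggests its own cuts, namely the quantiles of $\alpha+\beta$. These form an even map to $\mathbb R^{N-1}$, so Lemma~\ref{lem:fibre} finds one set of cuts that suits a set of points of large genus.

\begin{lemma}\label{lem:sweep}
Let $N$ be a positive integer and let $G$ be a graph with $\tau(G)\geq2N$. Then there are a partition $(V_1,\dots,V_N)$ of $V$ and a symmetric set $Z\subseteq X(G)$ such that
\[
N\gamma(Z)\geq\tau(G)-2N+1
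\]
and
\[
0<\alpha(V_j)+\beta(V_j)\leq\frac4N\qquad\text{for all }(\alpha,\beta)\in Z\text{ and }j\in[N].
\]
\end{lemma}
\begin{proof}
Identify $V$ with $[n]$. Let $Y$ be the set of all $(\alpha,\beta)\in X(G)$ such that $\alpha(v)\leq\frac1N$ and $\beta(v)\leq\frac1N$ for every vertex $v$. Applying Lemma~\ref{lem:flat} to the partition into singletons, we get
\[
\gamma(Y)\geq\tau(G)-2N+1>0 .
\]

For $x=(\alpha,\beta)\in Y$, put $\sigma_x=\alpha+\beta$. The supports of $\alpha$ and $\beta$ are disjoint, so $\sigma_x(v)\leq\frac1N$ for all $v$. Let $S_x:[0,n]\to[0,2]$ be the function that equals $\sum_{v\leq s}\sigma_x(v)$ at each integer $s$ and is linear between consecutive integers. Then
\begin{equation}\label{eq:round}
0\leq S_x(s)-S_x(\lfloor s\rfloor)\leq\frac1N\qquad\text{for all }s\in[0,n].
\end{equation}
To obtain quantiles that depend continuously on $x$, we perturb $S_x$ and define
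\[
F_x(s)=S_x(s)+\frac s{2nN}.
\]
This function increases from $0$ to $2+\frac1{2N}$, with slope at least $\frac1{2nN}$. For $0\leq j\leq N$, let $q_j(x)$ be the unique solution of $F_x(s)=\frac jN\left(2+\frac1{2N}\right)$. Thus $0=q_0(x)<q_1(x)<\dots<q_N(x)=n$. The lower bound on the slope implies that
\[
|q_j(x)-q_j(x')|\leq2nN\max_s|S_x(s)-S_{x'}(s)|,
\]
so $q_j$ is continuous. It is even, because $\sigma_{\bar x}=\sigma_x$.

By Lemma~\ref{lem:fibre}, the map $(q_1,\dots,q_{N-1}):Y\to\mathbb R^{N-1}$ has a fibre $Z$ with $N\gamma(Z)\geq\gamma(Y)$. Denote the constant value of $q_j$ on $Z$ simply by $q_j$, and let
\[
V_j=\{v\in[n]\mid q_{j-1}<v\leq q_j\}\qquad(j\in[N]).
\]
These sets partition $V$. For $x\in Z$ we have
\[
S_x(q_j)-S_x(q_{j-1})=\frac2N+\frac1{2N^2}-\frac{q_j-q_{j-1}}{2nN},
\]
which is within $\frac1{2N}$ of $\frac2N$. By \eqref{eq:round}, the mass $\sigma_x(V_j)=S_x(\lfloor q_j\rfloor)-S_x(\lfloor q_{j-1}\rfloor)$ differs from this quantity by at most $\frac1N$. Therefore $\frac1{2N}\leq\sigma_x(V_j)\leq\frac7{2N}$, as required.
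\end{proof}

We can now prove the topological version of Conjecture~\ref{conj:ENL}.

\begin{theorem}\label{thm:main}
Let $k\geq2$ be an integer. Every graph $G$ with $\tau(G)\geq320\,k^2\log_2k$ has an orientation of dichromatic number at least $k$.
\end{theorem}
\begin{proof}
Set
\[
m=k-1,\qquad L=\lceil\log_2(2m)\rceil,\qquad N=160\,mL,\qquad\ell=\ell(N).
\]
Since $\log_2m\leq L-1$ and $\log_2L\leq L-1$, we have $\log_2N<2L+5.5$. Hence $\ell<4L+14\leq20L$, and so
\begin{equation}\label{eq:N}
\frac4N=\frac1{40mL}\leq\frac1{2\ell m}.
\end{equation}
Moreover, $L\leq\log_2(4m)\leq2\log_2k$ and $m(m+2)<k^2$, which gives
\[
\tau(G)\geq160\,m(m+2)L=N(m+2).
\]

Let $P=(V_1,\dots,V_N)$ and $Z$ be given by Lemma~\ref{lem:sweep}. Then $N\gamma(Z)\geq Nm+1$, so $\gamma(Z)>m$. By \eqref{eq:N}, $Z$ is contained in $X(P,2\ell m)$, and hence $\gamma(X(P,2\ell m))\geq\gamma(Z)>m$. Lemma~\ref{lem:criterion}(a) now shows that $\vec\chi(G)\geq\vec\chi(G[P,T_N])\geq m+1=k$.
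\end{proof}

By Theorem~\ref{thm:known}, this applies to the two classical topological bounds.

\begin{corollary}\label{cor:classical}
There is a constant $c>0$ such that the following holds for every $t\geq2$. If the neighbourhood complex of $G$ is $t$-connected, or if $G$ is the disjointness graph of a family with $2$-colourability defect at least $t$, then $\vec\chi(G)\geq c\sqrt{t/\ln t}$.
\end{corollary}

\section{Orientations homomorphic to a given digraph}\label{sec:hom}

At the price of a larger polynomial, the partition of Lemma~\ref{lem:sweep} has a stronger property: every colouring of $G$ induces a colouring of the parts that is witnessed by a single complete bipartite subgraph.

\begin{theorem}\label{thm:partition}
Let $m,N$ be positive integers and let $G$ be a graph with $\tau(G)\geq mN^2+2N$. Then $V$ has a partition $(V_1,\dots,V_N)$ with the following property. For every map $c:V\to[m]$ there are vertices $a_j,b_j\in V_j$, for $j\in[N]$, such that $c(a_j)=c(b_j)$ for all $j$ and $a_ib_j\in E$ for all $i,j$.
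\end{theorem}
\begin{proof}
Take the partition and the set $Z$ from Lemma~\ref{lem:sweep}, so that $\gamma(Z)>mN$. Given $c$, put $V_{j,h}=V_j\cap c^{-1}(h)$. By Lemma~\ref{lem:genus}(ii), some $(\alpha,\beta)\in Z$ satisfies all $mN$ odd equations $\alpha(V_{j,h})-\beta(V_{j,h})=0$. For each $j$ we have $\alpha(V_j)+\beta(V_j)>0$, so there is a colour $h$ with $\alpha(V_{j,h})=\beta(V_{j,h})>0$. Choose $a_j\in V_{j,h}\cap\supp\alpha$ and $b_j\in V_{j,h}\cap\supp\beta$. The two supports form a complete pair, so $a_ib_j\in E$ for all $i,j$.
\end{proof}

A \emph{homomorphism} between oriented graphs is a map of the vertices that sends arcs to arcs.

\begin{corollary}\label{cor:hom}
Let $H$ be an oriented graph with $N$ vertices and dichromatic number $k\geq2$. Every graph $G$ with $\tau(G)\geq(k-1)N^2+2N$ has a spanning subgraph with an orientation $D$ such that $D$ has a homomorphism to $H$ and $\vec\chi(D)=k$.
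\end{corollary}
\begin{proof}
Let $V(H)=[N]$, let $P$ be the partition from Theorem~\ref{thm:partition} with $m=k-1$, and let $D=G[P,H]$. Sending $V_j$ to $j$ is a homomorphism from $D$ to $H$. It maps directed cycles to closed directed walks, so preimages of acyclic sets are acyclic and $\vec\chi(D)\leq k$.

Now let $c:V\to[k-1]$, and take vertices $a_j,b_j$ as in Theorem~\ref{thm:partition}. Under the colouring $j\mapsto c(a_j)$, the oriented graph $H$ has a monochromatic directed cycle $j_1j_2\dots j_r$. Going twice around this cycle and alternating between the vertices $a_j$ and $b_j$, we obtain a closed directed walk $a_{j_1}b_{j_2}a_{j_3}\dots$ of length $2r$ in $D$. All its vertices have the same colour, so that colour class is not acyclic. Hence $\vec\chi(D)\geq k$.
\end{proof}

For example, let $H$ be the tournament on $\mathbb Z_7$ with arcs from $i$ to $i+1$, $i+2$ and $i+4$. Every out-neighbourhood is a directed triangle, so acyclic sets have at most three vertices and $\vec\chi(H)=3$. Thus $\tau(G)\geq112$ already implies $\vec\chi(G)\geq3$.

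We may also take for $H$ an oriented graph of large dichromatic number whose underlying graph has large girth; such graphs exist by \cite{HM12}. A homomorphism maps a directed cycle to a closed directed walk of the same length, and an odd cycle to a closed walk of the same odd length. This strengthens the qualitative content of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:girth}
For all $g$ and $k$, every graph $G$ with sufficiently large $\tau(G)$ has an oriented subgraph of dichromatic number at least $k$ in which every directed cycle and every odd cycle has length greater than $g$.
\end{corollary}

Our results do not decide Conjecture~\ref{conj:ENL} for arbitrary graphs. Together with \cite{MW16}, they show that in any class of graphs of bounded dichromatic number, both $\chi_f$ and $\tau$ are bounded. A counterexample must therefore have a large chromatic number that neither method can detect.

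We also do not know the best possible dependence on $\tau$. Theorem~\ref{thm:main} gives $\vec\chi(G)=\Omega(\sqrt{\tau(G)/\log\tau(G)})$, and complete graphs show that one cannot do better than $\tau(G)/\log\tau(G)$. By Theorem~\ref{thm:tight}, the latter order is guaranteed when $\chi(G)$ is at most polynomial in $\tau(G)$. In the general case, the square root comes from the factor $d+1$ in Lemma~\ref{lem:fibre}.

\begin{problem}
Is there a constant $c>0$ such that $\vec\chi(G)\geq c\,\tau(G)/\ln\tau(G)$ for every graph $G$ with at least one edge?
\end{problem}

\end{document}
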